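\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\del}{\partial}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Undecidability of shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_t+f(u)_x=0$ be a strictly hyperbolic, genuinely nonlinear system of conservation laws with a convex entropy. We consider the problem of characterizing the smooth periodic data whose solutions remain smooth for all time. We show that, in general, no effective characterization exists. There is a single system of this kind, with a smooth computable flux, for which no algorithm can decide whether a given trigonometric polynomial with rational coefficients produces a shock. The flux is obtained by prescribing a finite-dimensional family of solutions and then solving for the system. For a suitable family, the existence of an entropy reduces to a linear algebraic system with one compatibility condition. The same construction shows that every smooth flow on a compact manifold is carried by shock-free solutions of some genuinely nonlinear system. We conclude with examples of chaotic smooth solutions and of lifespans that admit no computable bound.
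\end{abstract}

\tableofcontents

\section{Introduction}\label{sect-intro}

This paper concerns the breakdown of smooth solutions of the Cauchy problem
\begin{equation}\label{claw}
u_t+f(u)_x=0,\qquad u(0,x)=u_0(x),
\end{equation}
where $u(t,x)\in\RR^N$ and $x\in\TT=\RR/2\pi\ZZ$. A classical problem is to tell from $u_0$ whether a shock will form.

For scalar equations the answer is read off from the characteristics. For genuinely nonlinear systems of two equations, Lax \cite{lax} showed that all non-constant periodic data of small oscillation lead to breakdown. For larger systems, the results of John \cite{john}, Liu \cite{liu}, and Li, Zhou and Kong \cite{lzk} cover small data that are compactly supported or decay at infinity. In that setting waves of different families eventually separate.

For periodic data and $N\geq3$ no general criterion is known. The waves never separate, and resonant interactions compete with steepening \cite{mr}. Pego \cite{pego} found smooth periodic solutions of the resonant asymptotic equations of gas dynamics, and Temple and Young \cite{ty} constructed shock-free time-periodic solutions of the Euler equations themselves. The latter system has a linearly degenerate field.

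We prove that an effective criterion cannot exist, even for one fixed system, all of whose fields are genuinely nonlinear, and even for data in a fixed finite-dimensional space of trigonometric polynomials. The system simulates a universal Turing machine, and a shock forms exactly when the machine halts.

The closest earlier results concern other classes of equations. Moore \cite{moore} showed how smooth finite-dimensional dynamics can simulate Turing machines. Gra\c{c}a, Zhong and Buescu \cite{gzb} proved that finiteness of the existence interval of an ODE is undecidable. Tao \cite{tao-well} embedded universal machines in potential wells and nonlinear wave equations, and Cardona, Miranda, Peralta-Salas and Presas \cite{cmpp} embedded them in the particle paths of steady incompressible Euler flows. In these last two works the undecidable event is the entry of a trajectory into an open set. We know of no earlier undecidability result for hyperbolic conservation laws.

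We use three ideas from the literature. The coding of a machine by affine maps of boxes is Moore's. Choosing a solution first and then fitting a potential to it is the method of \cite{tao-wave,tao-well}; for conservation laws, fluxes designed to produce a given behavior appear in \cite{jenssen}. Finally, we write the system in Godunov's form \cite{godunov}. The additional difficulty here is that the characteristic speeds must be distinct and every field must be genuinely nonlinear, while no wave may break as long as the computation runs.

The problem and the results are stated in Section~\ref{sect-problem}. Section~\ref{sect-geom} introduces a manifold of linear waves and an extension lemma. In Section~\ref{sect-flux} we construct systems whose flux is prescribed along this manifold. Section~\ref{sect-shock} contains the proof of undecidability, and Section~\ref{sect-ex} gives examples.

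\section{Problem formulation}\label{sect-problem}

Throughout, ``smooth'' means $C^\infty$, and $\Omega\subset\RR^N$ is an open ball centered at the origin.

\begin{defin}\label{def-adm}
A smooth flux $f\colon\overline\Omega\to\RR^N$ is \emph{admissible} if the following conditions hold on $\overline\Omega$.
\begin{enumerate}
\item[1)] (\emph{Strict hyperbolicity}) The matrix $Df$ has $N$ distinct real eigenvalues.
\item[2)] (\emph{Genuine nonlinearity}) Each eigenvalue has a non-zero derivative in the direction of its eigenvector.
\item[3)] (\emph{Convex entropy}) There are smooth functions $\eta$, $q$ with $D^2\eta>0$ and $Dq=D\eta\,Df$.
\end{enumerate}
\end{defin}

For an admissible flux and smooth data $u_0\colon\TT\to\Omega$, problem \eqref{claw} has a unique $C^1$ solution with values in $\Omega$ on a maximal interval $[0,T^*(u_0))$; see \cite[Chapter~5]{daf}. We call $u_0$ a \emph{rational datum} if its components are trigonometric polynomials with rational coefficients. We call a smooth function \emph{computable} if one algorithm approximates it, and each of its derivatives, uniformly on compact sets to any requested accuracy (see \cite{weihrauch}).

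Any usable necessary and sufficient condition for shock formation should apply to rational data. We therefore give the classical problem the following precise form.

\begin{problem}\label{pr}
Let $f$ be a computable admissible flux. Find an algorithm which, given a rational datum $u_0$, decides whether $T^*(u_0)<\infty$.
\end{problem}

We make three observations about this formulation.
\begin{enumerate}
\item (\emph{Fixed system}) The algorithm may depend on $f$ in an arbitrary way.
\item (\emph{Computable flux}) Computability rules out storing a table of non-computable information in the values of $f$.
\item (\emph{Simple data}) Polynomial inequalities with rational coefficients between a rational datum and its derivatives are decidable, by Tarski's theorem. So the difficulty does not lie in testing a sign condition on $u_0$.
\end{enumerate}

Our main result is that Problem~\ref{pr} has, in general, no solution.

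\begin{theorem}[Undecidability]\label{thm-main}
Let $\mathsf T$ be a Turing machine with alphabet $\{0,1\}$. There exist a computable admissible flux $f$ on a ball in $\RR^{67}$, a rational number $\delta>0$, and an algorithm assigning to each finite input $I$ a rational datum $u_0^I$ of degree at most $65$, with the following properties.
\begin{enumerate}
\item[1)] If $\mathsf T$ does not halt on $I$, then the solution of \eqref{claw} with datum $u_0^I$ is smooth for all $t\geq0$, and each of its derivatives is bounded.
\item[2)] If $\mathsf T$ halts on $I$ after $k$ steps, then
\[
k+1\leq \delta\,T^*(u_0^I)\leq k+2 .
\]
The solution stays in a compact subset of $\Omega$, and $\|u_x(t,\cdot)\|_{L^\infty}\to\infty$ as $t\uparrow T^*(u_0^I)$.
\end{enumerate}
In particular, if $\mathsf T$ is universal, then no algorithm solves Problem~\ref{pr} for $f$.
\end{theorem}

The last assertion follows from 1) and 2), because there is a universal machine with two symbols and its halting problem is undecidable \cite{minsky}.

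The construction also shows that genuine nonlinearity places no restriction on the finite-dimensional dynamics that smooth solutions can carry.

\begin{theorem}[Universality]\label{thm-univ}
Let $\varphi^s$ be a smooth flow on a closed manifold $M$. There exist an admissible flux, a number $\delta>0$, and an embedding $E$ of $\TT\times M$ into a finite-dimensional space of trigonometric polynomials, such that
\[
u(t,\cdot)=E\big(t_0+t,\varphi^{\delta t}(p)\big),\qquad t\in\RR,
\]
is a smooth solution of $u_t+f(u)_x=0$ for every $(t_0,p)\in\TT\times M$.
\end{theorem}

\begin{remark}
The fluxes are built for the purpose, and the theorems say nothing about gas dynamics. We have not tried to minimize the number of equations.
\end{remark}

\section{Geometric preliminaries}\label{sect-geom}

\subsection{A manifold of linear waves}

Let $M$ be a closed manifold embedded in a sphere centered at the origin of $\RR^m$. Every closed manifold has such an embedding. We write $p=(p_1,\dots,p_m)$ for its points and set $p_0=1$. Let
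\[
\MM=\TT\times\TT\times M,\quad\text{with points } \mu=(x,t,p),\qquad n=8m+10 .
\]
Introduce the phases
\[
\beta=x-t,\qquad \theta_j=x+j\beta=(j+1)x-jt .
\]
For $i=0,\dots,m$, the indices $8i+1,\dots,8i+8$ form the $i$-th \emph{block}. Each block is divided into two \emph{runs} of four consecutive indices. We put $g_j=\cos$ on the first run and $g_j=\sin$ on the second. Define $U\colon\MM\to\RR^n$ and $\Lambda=\diag(\lam_1,\dots,\lam_n)$ by
\begin{equation}\label{eq-U}
\begin{aligned}
U_j&=p_i\,g_j(\theta_j), & \lam_j&=\tfrac{j}{j+1}\qquad\text{for $j$ in the $i$-th block},\\
U_{n-1}&=\cos\beta, & \lam_{n-1}&=1,\\
U_n&=\cos(\theta_1+\theta_2),\qquad & \lam_n&=\tfrac35 .
\end{aligned}
\end{equation}
The numbers $\lam_1,\dots,\lam_n$ are distinct and lie in $[\frac12,1]$, and
\begin{equation}\label{eq-linear}
\del_tU+\Lambda\,\del_xU=0,\qquad \frac1{2\pi}\int_{\TT}|U|^2\,dx=5+4|p|^2 .
\end{equation}
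The second expression is constant on $M$.

\begin{lemma}\label{lem-U}
The map $U$ has the following properties.
\begin{enumerate}
\item[1)] If $\xi,\xi'\in T_\mu\MM$ satisfy $dU(\xi')+\Lambda\,dU(\xi)=0$, then $(\xi',\xi)$ is a multiple of $(\del_t,\del_x)$.
\item[2)] $U$ is an embedding.
\item[3)] There is a polynomial $P$ on $\RR^n$, with integer coefficients, such that $P$ and $\nabla P$ vanish on $U(\MM)$ and $\del_a^3P\equiv6$ for $a=1,\dots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that, at every point and in every block, at least four of the numbers $g_j(\theta_j)$ are non-zero. If $\sin\beta\neq0$, then two consecutive numbers in a run cannot both vanish. If $\sin\beta=0$, then $|g_j(\theta_j)|$ equals $|\cos x|$ on one run and $|\sin x|$ on the other. The same statement holds for the numbers $g_j'(\theta_j)$.
\begin{enumerate}
\item[1)] The hypothesis says that $dU_a(\xi'+\lam_a\xi)=0$ for all $a$. We have $d\theta_j(\xi'+\lam_j\xi)=(j+1)\,Q(\lam_j)$, where
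\[
Q(\lam)=dx(\xi')+\lam\big(dx(\xi)-dt(\xi')\big)-\lam^2\,dt(\xi).
\]
The equations of the $0$-th block show that $Q$ has at least four roots. Hence $Q\equiv0$, that is,
\[
dx(\xi')=dt(\xi)=0,\qquad dx(\xi)=dt(\xi').
\]
For $i\geq1$, the equations of the $i$-th block now read
\[
g_j(\theta_j)\,\big(dp_i(\xi')+\lam_j\,dp_i(\xi)\big)=0 .
\]
The second factor vanishes for at least four distinct values of $\lam_j$, so $dp_i(\xi')=dp_i(\xi)=0$.

\item[2)] Taking $\xi=0$ in 1) shows that $U$ is an immersion. Since $\MM$ is compact, it remains to recover $\mu$ from $U(\mu)$. The component $U_{n-1}$ gives $\cos\beta$. Suppose that $\sin\beta\neq0$. Then $U_1$, $U_2$ and the identity
\[
\cos\theta_2=\cos\theta_1\cos\beta-\sin\theta_1\sin\beta
\]
determine $(\theta_1,\beta)$, and hence $(x,t)$, up to a common sign. This sign is fixed by $U_5$ and $U_6$, which are odd in $(x,t)$ and do not both vanish. If $\sin\beta=0$, then $\beta$ is known, and $U_1$, $U_5$ give $\cos x$ and $\sin x$. In both cases $p_i$ is then read off from the $i$-th block.

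\item[3)] Points $v\in U(\MM)$ satisfy
\[
v_{n-1}+v_n=2v_1v_2,\qquad v_{j-1}+v_{j+1}=2v_{n-1}v_j ,
\]
the latter whenever $j-1$, $j$, $j+1$ belong to one run. Every coordinate occurs on the left-hand side of one of these relations. So for each $a$ there is a polynomial $A_a$, independent of $v_a$ and of degree at most one in each other variable, such that $v_a=A_a(v)$ on $U(\MM)$. Set
\[
P(v)=\sum_{a=1}^n v_a\,\big(v_a-A_a(v)\big)^2 .
\]
Then $P$ and $\nabla P$ vanish on $U(\MM)$. The $a$-th summand is a monic cubic in $v_a$ and has degree at most two in each other variable. Hence $\del_a^3P=6$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Potentials with a prescribed gradient}

Fix a tubular neighborhood $\mathcal N$ of $U(\MM)$, with nearest-point projection $\pi_0\colon\mathcal N\to\MM$. Fix also a function $\chi\in C_c^\infty(\mathcal N)$ that equals $1$ near $U(\MM)$.

Suppose that $V\colon\MM\to\RR^n$ depends smoothly on a parameter $\delta$ and equals $U$ for $\delta=0$. For small $\delta$, the map $\pi_0\circ V$ is a diffeomorphism of $\MM$, and $\chi=1$ near $V(\MM)$. The map $\pi=(\pi_0\circ V)^{-1}\circ\pi_0$ then satisfies $\pi\circ V=\mathrm{id}$. For a function $b$ on $\MM$ we write
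\[
\tilde b=\chi\cdot(b\circ\pi)\in C_c^\infty(\RR^n),\qquad\text{so that}\quad \tilde b\circ V=b .
\]

\begin{lemma}\label{lem-ext}
Let $\phi\colon\MM\to\RR$ and $G\colon\MM\to\RR^n$ depend smoothly on $\delta$, vanish for $\delta=0$, and satisfy $d\phi=G\cdot dV$. Then, for small $\delta$, there is $R\in C_c^\infty(\RR^n)$ with
\[
(\nabla R)\circ V=G,\qquad \|R\|_{C^3}=O(\delta).
\]
\end{lemma}

\begin{proof}
Set
\[
R(v)=\chi(v)\Big[\phi(\pi v)+G(\pi v)\cdot\big(v-V(\pi v)\big)\Big].
\]
At a point of $V(\MM)$ we have $dR=(d\phi-G\cdot dV)\circ d\pi+G\cdot dv=G\cdot dv$. The bound holds because $R$ is smooth in $(v,\delta)$, is supported in $\supp\chi$, and vanishes for $\delta=0$.
\end{proof}

\section{Admissible systems with prescribed solutions}\label{sect-flux}

Let $Y$ be a smooth vector field on $M$, regarded also as a vector field on $\MM$. We want $U(x,t,p(t))$ to solve a conservation law when $\dot p=\delta Y(p)$. Define $W\colon\MM\to\RR^n$ by
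\[
W_j=\frac{Y(p_i)}{j+1}\,g_j'(\theta_j)\quad\text{for $j$ in the $i$-th block},\qquad W_{n-1}=W_n=0 .
\]
Since $g_j''=-g_j$, we have $\del_xW=-Y(U)$. By \eqref{eq-linear}, the map $F=\Lambda U+\delta W$ satisfies
\begin{equation}\label{eq-cons}
dU(\del_t+\delta Y)+dF(\del_x)=0 .
\end{equation}
Thus $F$ is the flux that we need along $U(\MM)$.

We add one more unknown, $w$, in which the shock will form. It is coupled to the other unknowns through a function
\begin{equation}\label{eq-H}
H=\tfrac12\,h\,b^2,\qquad\text{where } h\in C^\infty(M)\text{ and } b\in C^\infty(\MM)\text{ are given}.
\end{equation}

\begin{proposition}\label{prop-flux}
Let $\Omega\subset\RR^{n+1}$ be a ball containing $U(\MM)\times[-1,1]$. For every sufficiently small $\delta>0$ there is an admissible flux $f$ on $\overline\Omega$ such that, for $\mu\in\MM$ and $|w|\leq1$,
\begin{equation}\label{eq-f}
f\big(U(\mu),w\big)=\Big(F(\mu),\ \delta\,\frac{w^2}2-\delta H(\mu)\Big)
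\qquad\text{whenever } w=b(\mu)\ \text{ or }\ \mu\notin\supp H .
\end{equation}
\end{proposition}

We first find the entropy variables along $\MM$, and then extend the system to $\Omega$.

\subsection{The entropy variables}

\begin{lemma}\label{lem-V}
For small $|\delta|$ there are $z\colon\MM\to\RR^n$ and $e\colon\MM\to\RR$, smooth in $(\mu,\delta)$, such that $V=U+\delta z$ satisfies
\begin{equation}\label{eq-V}
z\cdot dU=0,\qquad V\cdot dF=de-\delta H\,db .
\end{equation}
For $\delta=0$ we have $e=\frac12\,U\cdot\Lambda U$.
\end{lemma}

\begin{proof}
At each point of $\MM$ consider the linear map
\[
L_\delta\colon\RR^n\to T^*_\mu\MM\oplus T^*_\mu\MM,\qquad L_\delta z=(z\cdot dU,\ z\cdot dF).
\]
Its transpose is $(\xi',\xi)\mapsto dU(\xi')+dF(\xi)$. By \eqref{eq-cons}, the kernel of the transpose contains $(\del_t+\delta Y,\del_x)$. By part 1) of Lemma~\ref{lem-U}, this kernel is one-dimensional for $\delta=0$. By compactness it is one-dimensional for all small $\delta$ and all $\mu$. Hence $L_\delta$ has constant rank, and a pair $(0,\omega)$ lies in its range if and only if $\omega(\del_x)=0$.

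The function
\[
U\cdot\del_xW+H\,\del_xb=-\tfrac12\,Y\big(|U|^2\big)+\tfrac16\,\del_x\big(h\,b^3\big)
\]
has zero mean in $x$, by \eqref{eq-linear}. Its integral from $0$ to $x$ is therefore a smooth function $e_1$ on $\MM$, and the one-form
\[
\omega=de_1-U\cdot dW-H\,db
\]
satisfies $\omega(\del_x)=0$. Let $z$ be the solution of least norm of $L_\delta z=(0,\omega)$. It is smooth in $(\mu,\delta)$, because the rank is constant. Then $z\cdot dU=0$ and
\[
V\cdot dF=U\cdot\Lambda\,dU+\delta\,U\cdot dW+\delta\omega
=d\big(\tfrac12\,U\cdot\Lambda U+\delta e_1\big)-\delta H\,db .
\]
This is \eqref{eq-V} with $e=\frac12\,U\cdot\Lambda U+\delta e_1$.
\end{proof}

\subsection{Extension of the flux}

\begin{proof}[Proof of Proposition~\ref{prop-flux}]
Let $\kappa\in(0,1]$ be a second parameter. All $O(\cdot)$ bounds below are uniform in $\kappa$ and $\delta$.
\begin{enumerate}
\item[1)] (\emph{Potentials}) With $V$, $z$ and $e$ as in Lemma~\ref{lem-V}, set
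\begin{align*}
G^0&=-\delta z, & \phi^0&=-\tfrac12\,\delta^2|z|^2,\\
G^1&=F-\Lambda V-\kappa\nabla P(V)-\delta H\,\nabla\tilde b(V),\quad &
\phi^1&=F\cdot V-e-\tfrac12\,V\cdot\Lambda V-\kappa P(V).
\end{align*}
The first equation in \eqref{eq-V} gives $d\phi^0=G^0\cdot dV$. The second one, together with $\nabla\tilde b(V)\cdot dV=db$, gives $d\phi^1=G^1\cdot dV$. All four quantities vanish for $\delta=0$, by part 3) of Lemma~\ref{lem-U}. Let $R^0$ and $R^1$ be the functions provided by Lemma~\ref{lem-ext}. For $\zeta=(v,w)\in\RR^n\times\RR$ define
\begin{align*}
\Phi(\zeta)&=\tfrac12|v|^2+\tfrac12w^2+R^0(v),\\
\Psi(\zeta)&=\tfrac12\,v\cdot\Lambda v+\kappa P(v)+R^1(v)+\frac\delta6\,w^3-\delta\,\big(w-\tilde b(v)\big)\,\tilde H(v).
\end{align*}
For small $\delta$ the map $\nabla\Phi$ is a diffeomorphism of $\RR^{n+1}$, at distance $O(\delta)$ from the identity in $C^2$. We define
\[
f=\nabla\Psi\circ(\nabla\Phi)^{-1}.
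\]
As $u$ ranges over $\overline\Omega$, the point $\zeta=(\nabla\Phi)^{-1}(u)$ stays in a fixed bounded set. The estimates below are made on that set.

\item[2)] (\emph{Prescribed values}) By the choice of $G^0$ and $G^1$,
\[
\nabla\Phi(V,w)=(U,w),\qquad
\nabla\Psi(V,w)=\Big(F-\delta\,(w-b)\,\nabla\tilde H(V),\ \delta\,\frac{w^2}{2}-\delta H\Big).
\]
If $\mu\notin\supp H$, then $\tilde H$ vanishes near $V(\mu)$. This proves \eqref{eq-f}.

\item[3)] (\emph{Entropy}) Set $\eta=\zeta\cdot\nabla\Phi-\Phi$ and $q=\zeta\cdot\nabla\Psi-\Psi$. Then $d\eta=\zeta\cdot du$ and $dq=\zeta\cdot df$. As functions of $u$, they satisfy $Dq=D\eta\,Df$ and $D^2\eta=(D^2\Phi)^{-1}>0$.

\item[4)] (\emph{Strict hyperbolicity}) In the coordinates $\zeta$, the eigenvalues and eigenvectors of $Df$ are the solutions of
\begin{equation}\label{eq-eig}
D^2\Psi\;r=\nu\,D^2\Phi\;r .
\end{equation}
Both matrices are symmetric, and
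\[
D^2\Phi=I+O(\delta),\qquad D^2\Psi=\diag(\lam_1,\dots,\lam_n,0)+O(\kappa+\delta).
\]
The diagonal entries are distinct. So for small $\kappa$ and $\delta$ there are $n+1$ real, uniformly separated eigenvalues $\nu_a$. The corresponding unit eigenvectors can be chosen as $r_a=\mathbf e_a+O(\kappa+\delta)$, where $\mathbf e_a$ is the standard basis. For $\delta=0$, the vector $\mathbf e_{n+1}$ solves \eqref{eq-eig} with $\nu=0$, whatever the value of $\kappa$. Hence we have the sharper estimates
\begin{equation}\label{eq-last}
r_{n+1}=\mathbf e_{n+1}+O(\delta),\qquad \nu_{n+1}=O(\delta).
\end{equation}

\item[5)] (\emph{Genuine nonlinearity}) Differentiate \eqref{eq-eig} along $r_a$ and take the scalar product with $r_a$. This gives
\begin{equation}\label{eq-gnl}
(r_a\cdot\nabla\nu_a)\;D^2\Phi(r_a,r_a)=\big(D^3\Psi-\nu_a\,D^3\Phi\big)(r_a,r_a,r_a).
\end{equation}
We have $D^3\Psi=\kappa D^3P+O(\delta)$ and $D^3\Phi=O(\delta)$. For $a\leq n$, part 3) of Lemma~\ref{lem-U} shows that the right-hand side of \eqref{eq-gnl} is $6\kappa+O(\kappa^2+\delta)$. For $a=n+1$ we use \eqref{eq-last} and the identities $\del_w^3\Psi=\delta$ and $\nabla_v\del_w^2\Psi=0$. They show that the right-hand side is $\delta+O(\delta^2)$. All these quantities are positive if we first fix $\kappa$ small and then take $\delta>0$ small.\qedhere
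\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-univ}]
Apply Proposition~\ref{prop-flux} to the generator $Y$ of the flow, with $b=0$ and $h=0$. Set
\[
E(t,p)=\big(U(\cdot,t,p),\,0\big).
\]
This is an embedding by part 2) of Lemma~\ref{lem-U}. The stated functions are solutions by \eqref{eq-cons} and \eqref{eq-f}.
\end{proof}

\section{Shock formation and the halting problem}\label{sect-shock}

\subsection{Simulation of a Turing machine}

Let $\mathsf T$ have states $0,\dots,J$, where $0$ is the initial state and $J$ is the halting state. The symbol $0$ serves as the blank. A configuration is a triple $(i,\ell,r)$, where $i$ is the state, $\ell=(\ell_1,\ell_2,\dots)$ lists the symbols to the left of the head, and $r=(r_1,r_2,\dots)$ lists the scanned symbol and those to its right. For a binary sequence $c$ put
\[
\langle c\rangle=\sum_{k\geq1}(2c_k+1)\,5^{-k}.
\]
We say that $y\in\RR^3$ \emph{codes} $(i,\ell,r)$ if
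\[
y_1=2i+\langle\ell\rangle,\qquad y_2=\langle r\rangle,\qquad 0\leq y_3\leq1 .
\]
Such a point lies in the cube $C_i=[2i,2i+1]\times[0,1]^2$. For a finite input $I$, let $y^I$ be the point with $y_3=0$ that codes the initial configuration. Its coordinates are rational and can be computed from $I$.

The next lemma is a version of the construction in \cite{moore}. The coordinate $y_3$ records the history of the computation, so $\mathsf T$ need not be reversible.

\begin{lemma}\label{lem-turing}
There is a smooth computable vector field $Z(s,y)$ on $\RR^3$, compactly supported in $y$, $1$-periodic in $s$, and equal to zero for $0\leq s\leq\frac12$, with the following property. If $y'=Z(s,y)$ and $y(0)$ codes a non-halting configuration, then $y(1)$ codes its successor.
\end{lemma}

\begin{proof}
A sequence $c$ satisfies $\langle c\rangle\in I_{c_1}$, where $I_0=[\frac15,\frac25]$ and $I_1=[\frac35,\frac45]$. Prefixing a symbol $d$ acts on $\langle c\rangle$ by the increasing affine map $\xi\mapsto(2d+1+\xi)/5$ of $[0,1]$ onto $I_d$. Deleting a leading symbol $d$ acts by the inverse map.

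Let $D_1,\dots,D_K$ be the pairwise disjoint boxes
\[
(2i+I_{\ell_1})\times I_{r_1}\times[0,1],\qquad i<J,\quad \ell_1,r_1\in\{0,1\}.
\]
On $D_k$, one step of the machine is a fixed combination of the above operations and a change of state. It therefore acts on each of $y_1$ and $y_2$ by an increasing rational affine map. Complete this to an affine map $S_k$ of $\RR^3$ by
\[
y_3\mapsto\frac{y_3+2k-1}{2K}.
\]
The boxes $S_k(D_k)$ are pairwise disjoint, because their $y_3$-ranges are.

We now deform the identity into $S_k$ through affine maps, simultaneously for all $k$, keeping the images of the $D_k$ disjoint. The space of $K$ distinct labelled points of $\RR^3$ is open and connected. So it contains a polygonal path with rational vertices from the centers of the $D_k$ to the centers of the $S_k(D_k)$. First contract each $D_k$ about its center to a cube, so small that the cubes remain disjoint along this path. Then translate the cubes along the path, and finally expand them to the boxes $S_k(D_k)$. Use positive diagonal linear parts throughout, so that the final map is $S_k$.

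Parametrize this motion smoothly by $s\in[\frac12,1]$, making it stationary near the ends of each stage. Its velocity field is affine on each moving box. Multiply these fields by cut-off functions with disjoint supports that equal $1$ near the respective boxes, add them, and extend periodically in $s$. The result is given by finitely many explicit formulas with rational parameters.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $B(\tau,x)$ be the solution of Burgers' equation
\begin{equation}\label{eq-burgers}
B_\tau+\big(\tfrac12B^2\big)_x=0,\qquad B(0,x)=\sin x .
\end{equation}
For $|\tau|<1$ it is smooth and is determined by $B=\sin(x-\tau B)$. It satisfies $|B|\leq1$ and
\begin{equation}\label{eq-blow}
B_x(\tau,\pi)=-\frac1{1-\tau}.
\end{equation}
The last component of our solution will be $B(\tau,x)$, where the clock $\tau$ starts only when the machine halts.

\begin{enumerate}
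\item[1)] (\emph{The clock}) Let $\mathcal B\subset\RR^3$ be a closed ball whose interior contains all the cubes $C_i$ and the $y$-support of $Z$. Choose smooth cut-off functions with values in $[0,1]$ as follows.
\begin{itemize}
\item $\alpha(s,y)$ is $1$-periodic in $s$ and equals $1$ on $[\frac18,\frac38]\times C_J$. It vanishes for $s\in[\frac12,1]$ and for $y\in C_0\cup\dots\cup C_{J-1}$.
\item $\gamma(\tau)$ vanishes for $\tau\leq\frac18$ and equals $1$ for $\tau\geq\frac14$.
\item $\chi_1(y,\tau)$ has compact support and equals $1$ near $\mathcal B\times[0,2]$.
\item $\chi_2(y,\tau)$ has compact support in $\{|\tau|<\frac12\}$ and equals $1$ on $\mathcal B\times[0,\frac14]$.
\end{itemize}
On $(\RR/\ZZ)\times\RR^4$, with coordinates $(s,y,\tau)$, define
\[
\sigma=\chi_1\,\big[1-(1-\alpha)(1-\gamma)\big],\qquad
Y=\del_s+\chi_1Z+\sigma\,\del_\tau ,
\]
and set
\[
h=1-\sigma,\qquad b=\chi_2(y,\tau)\,B(\tau,x).
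\]
Identify $\RR/\ZZ$ with the unit circle, and $\RR^4$ with the unit sphere $S^4$ minus a point by stereographic projection. Then $Y$ and $h$ extend smoothly to $M=S^1\times S^4\subset\RR^7$, which lies in a sphere, and $b$ extends smoothly to $\MM$. Here $m=7$ and $n+1=67$. Let $f$ be the flux given by Proposition~\ref{prop-flux}, with $\kappa$ and $\delta$ rational.

\item[2)] (\emph{The orbits}) Let $p(s)=(s,y(s),\tau(s))$ be the orbit of $Y$ starting at $(0,y^I,0)$. Then $y(s)\in\mathcal B$ and $0\leq\tau'\leq1$.

Suppose that, for some integer $k\geq0$, $\tau(k)=0$ and $y(k)$ codes a non-halting configuration. The trajectory of $Z$ from $y(k)$ is at rest on $[k,k+\frac12]$, so $\alpha$ vanishes along it on all of $[k,k+1]$. By uniqueness, $\tau=0$ on $[k,k+1]$, and $y(k+1)$ codes the next configuration. Thus $\tau\equiv0$ if the machine never halts.

If the machine halts after $k$ steps, then $\tau=0$ on $[0,k]$ and $y(s)\in C_J$ on $[k,k+\frac12]$. Hence $\tau'=1$ on $[k+\frac18,k+\frac38]$, and $\tau(k+\frac38)\geq\frac14$. From then on $\gamma=1$, so $\tau'=1$ as long as $\tau\leq2$. Therefore $\tau$ reaches $1$ at a time
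\[
s^*\in\big[k+1,\,k+\tfrac98\big].
\]

\item[3)] (\emph{The solutions}) As long as $\tau(\delta t)<1$, put
\begin{equation}\label{eq-sol}
\mu(t,x)=\big(x,t,p(\delta t)\big),\qquad w(t,x)=B\big(\tau(\delta t),x\big),\qquad u=\big(U(\mu),w\big).
\end{equation}
If $\tau\leq\frac14$, then $w=b(\mu)$. If $\frac14<\tau<1$, then $\sigma=1$ near $p(\delta t)$, so $\mu\notin\supp H$. In both cases \eqref{eq-f} applies and $H(\mu)=\frac12(1-\sigma)w^2$. Hence
\[
f(u)=\big(F(\mu),\ \tfrac12\,\delta\sigma w^2\big).
\]
The first $n$ equations of \eqref{claw} hold by \eqref{eq-cons}. The last one holds by \eqref{eq-burgers}, because $w_t=\delta\sigma B_\tau$ and $\sigma$ does not depend on $x$.

The initial datum is
\[
u_0^I(x)=\big(U(x,0,p(0)),\ \sin x\big).
\]
Stereographic projection is given by rational formulas, so $p(0)\in\mathbb Q^7$ can be computed from $I$. By \eqref{eq-U}, $u_0^I$ is a rational datum of degree at most $65$.

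If the machine does not halt, then $w=\sin x$ and \eqref{eq-sol} is a global solution. Its derivatives are bounded because $\MM$ is compact. If the machine halts, then \eqref{eq-sol} takes values in the compact set $U(\MM)\times[-1,1]$, while $w_x(t,\pi)\to-\infty$ as $t\uparrow s^*/\delta$ by \eqref{eq-blow}. By uniqueness of $C^1$ solutions, $T^*(u_0^I)=s^*/\delta$. This proves 1) and 2) of the theorem.

\item[4)] (\emph{Computability}) Take all cut-off functions to be the standard ones, built from $e^{-1/\xi}$ with rational parameters, with $\chi$ a function of the squared distance to $U(\MM)$. Then $f$ is obtained from elementary functions and these cut-offs by finitely many operations of the following kinds:
\begin{itemize}
\item algebraic operations, composition, differentiation, and integration in $x$;
\item finding the solution of least norm of a linear system of known constant rank, for $z$;
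\item solving a non-degenerate equation with a unique solution on a compact set, for $B$ with $|\tau|\leq\frac12$, and for $\pi_0$, $(\pi_0\circ V)^{-1}$ and $(\nabla\Phi)^{-1}$.
\end{itemize}
Each of these preserves computability. For the last one, a grid search for small residuals locates the solution, and implicit differentiation gives its derivatives. The constants involved, such as $\kappa$, $\delta$ and the width of $\mathcal N$, are finitely many rational numbers. They do not depend on $I$ and can be written into the algorithm. Hence $f$ is computable.\qed
\end{enumerate}

\section{Examples}\label{sect-ex}

In the first three examples, $f$ is the flux of Theorem~\ref{thm-main} for a universal machine.

\begin{example}[The solution after breakdown]
Suppose that the machine halts on $I$, and let $B$ now denote the global entropy solution of \eqref{eq-burgers}. For $\tau>1$ it has a stationary shock at $x=\pi$. Continue \eqref{eq-sol} past $T^*$ by setting
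\[
w(t,x)=B\big(1+\delta(t-T^*),x\big).
\]
Since $\tau(s)$ is non-decreasing and $b=0$ for $\tau\geq\frac12$, the point $\mu$ stays outside $\supp H$. By \eqref{eq-f} we obtain a global weak solution. Along it, $w$ enters the entropy and the entropy flux only through the terms $w^2/2$ and $\delta w^3/3$, so the entropy inequality holds. Thus the singularity in Theorem~\ref{thm-main} develops into an ordinary shock.
\end{example}

\begin{example}[No computable bound on the lifespan]
There is no computable function $\Theta$ of the rational datum such that $T^*(u_0)<\infty$ implies $T^*(u_0)\leq\Theta(u_0)$. Otherwise one could decide whether the machine halts on $I$ by running it for $\delta\,\Theta(u_0^I)$ steps. Note that the data $u_0^I$ all lie in a bounded subset of a finite-dimensional space.
\end{example}

\begin{example}[An arithmetic criterion]
Let $I$ be a program that searches for an even integer greater than $2$ which is not a sum of two primes. The solution with the rational datum $u_0^I$ is smooth for all time if and only if Goldbach's conjecture is true.
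\end{example}

\begin{example}[Chaos without shocks]
Apply Theorem~\ref{thm-univ} to the geodesic flow on the unit tangent bundle of a closed hyperbolic surface. We obtain an admissible system with a compact four-dimensional invariant manifold of smooth spatially periodic states. On this manifold the evolution has positive topological entropy, while $\int_\TT\eta(u)\,dx$ is conserved.
\end{example}

\end{document}
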